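\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fk}{\mathfrak k}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Super Airy Structures for $\osp(1|2n)$ and Twisted Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

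\begin{abstract}
We study the Whittaker constraints of the principal $W$-algebra of $\osp(1|2n)$ in the Neveu--Schwarz and Ramond sectors. They form super quantum Airy structures with one extra fermionic variable. We prove, for every $n$ and to all orders, that the norm of their solution is the generating series of the equivariant volumes of certain instanton moduli spaces. These spaces arise from the ADHM construction when $GL(d)$ is replaced by $O(d)$ in the Neveu--Schwarz sector, and by $Sp(d)$ in the Ramond sector. This is an AGT correspondence for an infinite family of $W$-superalgebras. We also obtain an explicit recursion which computes both sides.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum Airy structure \cite{KS,ABCO} is a system of differential constraints with a unique normalized solution. Much of the interest of the notion comes from examples in which this solution encodes integrals over moduli spaces. Bouchard, Ciosmak, Hadasz, Osuga, Ruba and Su\l kowski \cite{SQAS} extended it to include odd variables, and constructed examples from the $N=1$ super Virasoro algebra. They asked whether there are examples of higher order coming from $W$-superalgebras, and whether the solutions have an enumerative meaning. They also pointed to a connection with Whittaker modules \cite[Remark 4.4]{SQAS}.

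For bosonic Whittaker vectors such a meaning is provided by the AGT correspondence \cite{AGT,Gai,KMST}: the norm of the Whittaker, or Gaiotto, vector of a $W$-algebra is Nekrasov's instanton partition function \cite{Nek}. This was proved in type $A$ in \cite{SV,MO} and for simply-laced groups in \cite{BFN}. Borot, Bouchard, Chidambaram and Creutzig \cite{BBCC} identified Gaiotto vectors with partition functions of Airy structures. At the self-dual level, $\osp(1|2n)$ enters their treatment of type $B$.

On the super side, Osuga \cite{Osu} realized the Gaiotto vectors of the super Virasoro algebra through super Airy structures; see \cite{BO,AKOO} for the related topological recursion. The norms of these vectors were related to $SU(2)$ instantons on $\C^2/\Z_2$ by Belavin and Feigin \cite{BF} in the Neveu--Schwarz (NS) sector and by Ito \cite{Ito} in the Ramond sector; see also \cite{BMT,BBFLT}. The super Virasoro algebra is the principal $W$-algebra of $\osp(1|2)$. We are not aware of an earlier proposal for moduli spaces playing this role, in both sectors and at generic level, for $\osp(1|2n)$ with $n\geq2$.

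In this paper we find such spaces and prove the correspondence. Let $K_d=O(d)$ in the NS sector and $K_d=Sp(d)\subset GL(d)$ in the Ramond sector, with Lie algebra $\fk_d$. Give $\C^{2n}$ a symplectic form in the first case and a symmetric form in the second, and put
\begin{equation}\label{eq:M}
\fM_d=\big\{(B_1,B_2,I)\in\fk_d\oplus\fk_d\oplus\operatorname{Hom}(\C^{2n},\C^d)\ \big|\ [B_1,B_2]+II^\dagger=0\big\}/\!/K_d .
\end{equation}
These are not the usual spaces of orthogonal or symplectic instantons, for which $B_1,B_2$ would be self-adjoint. Their regular points describe framed bundles $\mathcal E$ of rank $2n$ on $\mathbb P^2$ with an isomorphism $\mathcal E\cong(-1)^*\mathcal E^\vee$. In other words, they are instantons on $\C^2/\Z_2$ twisted by an involution of $SL(2n)$, which is outer for $n\geq2$. Let $N_d$ be the norm of the component of conformal level $d/2$ of the Gaiotto vector. Our main result, Theorem \ref{thm:main}, states that
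\begin{equation}\label{eq:intro}
N_d=(-1)^{nd}\int_{\fM_d}1
\end{equation}
for all $n$ and $d$, in both sectors. The integral is equivariant, and the equivariant parameters $a_1,\dots,a_n,\e_1,\e_2$ are the highest weight and the parameters of the algebra. For $n=1$ this is a form of the relations of \cite{BF,Ito}.

We prove \eqref{eq:intro} by comparing poles in $a$. This strategy goes back to Zamolodchikov's recursion \cite{Zam}. It was used for the $SU(2)$ correspondence in \cite{FL,HJS}, and the gauge theory residues for $SU(N)$ were found in \cite{SB}. The reduction to subalgebras of rank one, and the construction of Whittaker vectors by counting degrees, follow ideas of \cite{MO,BFN}. The main difficulty is that no usable formula for the singular vectors is available. We avoid them by bounding the denominators of the residues through a comparison of determinants at all levels at once. This leaves one unknown constant for each pole, and these are fixed by the compatibility of residues where polar hyperplanes meet.

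\subsection{Outline}

Section \ref{sec:W} introduces the algebra, its Gaiotto vector and the super quantum Airy structure. In section \ref{sec:poles} we compute the residues of $N_d$ up to constants. Section \ref{sec:geom} computes the residues of the volumes of $\fM_d$. The two are compared in section \ref{sec:main}, and section \ref{sec:concl} lists some open questions.

\section{Super Quantum Airy Structures from $\osp(1|2n)$}\label{sec:W}

In this section we set up the representation theory that we need. We put $\nu=0$ in the NS sector and $\nu=1$ in the Ramond sector. Let $\e_1,\e_2$ be indeterminates, and
\[
Q=\e_1+\e_2,\qquad \hbar=-\e_1\e_2,\qquad \kappa=\sqrt{\hbar/2},\qquad \K=\C(\e_1,\e_2,\kappa).
\]
Degrees and poles of rational functions refer to the variables $a=(a_1,\dots,a_n)$. We write $\Delta$ for the root system $C_n$, with short roots $\pm a_i\pm a_j$, long roots $\pm2a_i$, and simple roots $a_i-a_{i+1}$ and $2a_n$.

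\subsection{Free Fields}

Let $\pi$ be the vertex superalgebra over $\K$ generated by bosons $J^1,\dots,J^n$ and a fermion $\psi$, with
\[
[J^i_k,J^j_l]=\hbar k\,\delta_{ij}\delta_{k,-l},\qquad \{\psi_r,\psi_s\}=\hbar\,\delta_{r,-s}.
\]
We call the conformal weight of a field its \emph{spin}, and the sum of its monomials without derivatives its \emph{symbol}. Let $\cW\subset\pi$ be the subalgebra generated by the odd field
\begin{equation}\label{eq:Phi}
\Phi=(Q\partial+J^1)\cdots(Q\partial+J^n)\psi
\end{equation}
of spin $n+\frac12$. By Wick's theorem, the part of $\Phi(z)\Phi(w)$ without derivatives of fields is
$\prod_i\big((J^i)^2-Q^2\partial_x^2+\hbar x^{-2}\big)\,\hbar x^{-1}$, where $x=z-w$. Hence the fields
\begin{equation}\label{eq:Wj}
W^{n-k}=\frac{\Phi_{(2k)}\Phi}{\hbar\prod_{l=0}^{k-1}\big(\hbar-(2l+1)(2l+2)Q^2\big)},\qquad 0\leq k<n,
\end{equation}
are such that $W^j$ has spin $2j$ and symbol $e_j\big((J^1)^2,\dots,(J^n)^2\big)$, the elementary symmetric polynomial. We abbreviate $W=W^n$. The algebra $\cW$ is the algebra $WB_n$ of Fateev and Lukyanov \cite{LF}. It is the principal $W$-algebra of $\osp(1|2n)$ at generic level, and it is freely generated by $W^1,\dots,W^n,\Phi$ \cite{Gen}.

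Each simple root $\alpha$ gives an intermediate algebra $\cW\subset\pi_\alpha\subset\pi$.
\begin{itemize}
\item For $\alpha=a_i-a_{i+1}$, it is freely generated by $T=\frac14(J^i-J^{i+1})^2+\frac Q2\partial(J^i-J^{i+1})$, by $J^i+J^{i+1}$, by the other $J^j$, and by $\psi$. The field $T/\hbar$ is a Virasoro field with $c=1+6Q^2/\e_1\e_2$.
\item For $\alpha=2a_n$, it is freely generated by $G=(Q\partial+J^n)\psi$, by $T=G_{(0)}G/2\hbar$, and by $J^1,\dots,J^{n-1}$. The fields $T/\hbar$ and $G/\hbar$ generate the super Virasoro algebra with $c=\frac32+3Q^2/\e_1\e_2$.
\end{itemize}
The inclusion $\cW\subset\pi_\alpha$ is clear from \eqref{eq:Phi} in the second case. In the first, it follows by expanding $(Q\partial+J^i)(Q\partial+J^{i+1})$.

\subsection{Highest Weight Modules}

Let $F$ be the Fock module over $\K[a]$ with $J^i_0=a_i+(n-i+\frac12)Q$, in which odd fields have modes in $\Z+\frac{1-\nu}2$. In the Ramond sector we set $\psi_0\vac=\kappa\vac$, so that $F$ is not $\Z_2$-graded. The \emph{level} $d$ of a vector is twice its conformal level, and $P(d)$ is the rank of $F_d$. The graded dual $F^*$ is a right module with vacuum $\langle0|$. The \emph{total spin} of a product of modes of generators is the sum of the spins of these generators.

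\begin{lemma}\label{lem:PBW}
Let $\cV\subset\cV'$ be two of the algebras $\cW\subset\pi_\alpha\subset\pi$.
\begin{enumerate}
\item The ordered monomials in the negative modes of the generators of $\cV$, applied to $\vac$, form a $\K[a]$-basis of a $\cV$-submodule $M_\cV\subset F$. It has rank $P(d)$ at level $d$.
\item In a basis vector of $M_\cV$ of total spin $s$, the coefficient of a basis vector of $M_{\cV'}$ of total spin $s'$ has degree at most $s-s'$.
\item At each level, the determinant of $M_\cV\subset M_{\cV'}$ has degree exactly $\sum s-\sum s'$, the sums being over the two bases. Its leading form is a product of roots. For $(\cV,\cV')=(\cW,\pi_\alpha)$ none of them is $\pm\alpha$.
\end{enumerate}
The same holds for the right modules $M^*_\cV\subset F^*$, with positive modes in place of negative ones.
\end{lemma}

\begin{proof}
By the Borcherds identity, twisted in the Ramond sector, a mode of a field of spin $s$ is a sum of products of modes of generators of total spin at most $s$. The sum is finite on each level, and its terms of total spin $s$ are given by the symbol. In particular, supercommutators of modes of generators lower the total spin. A zero mode of spin $s$ acts on $\vac$ by a polynomial of degree at most $s$. Reordering modes therefore gives the spanning statement in (1) and the bound in (2).

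It also shows that the terms of degree exactly $s-s'$ form the matrix of a substitution in supercommutative polynomial rings. This \emph{classical substitution} is obtained by inserting
\[
J^i=a_i+\sum_{k>0}J^i_{-k}z^k,\qquad \psi=\sum_{r>0}\psi_{-r}z^r
\]
into the symbols of the generators of $\cV$ and of $\cV'$. It is triangular with respect to the number of factors of a monomial. Its diagonal blocks are built from symmetric and exterior powers of the Jacobian matrix, at the point $a$, of one set of symbols with respect to the other. For $(\cW,\pi)$, the even and odd Jacobians are $\prod_{\beta>0}\beta(a)$ and $a_1\cdots a_n$, up to constants. For $(\pi_\alpha,\pi)$ they consist of the factors of these which are proportional to $\alpha$, and for $(\cW,\pi_\alpha)$ they consist of the other factors. This proves (3) and linear independence. Nothing changes when left and right are exchanged.
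\end{proof}

We write $M=M_\cW$ and $M_\alpha=M_{\pi_\alpha}$. By Cramer's rule, Lemma \ref{lem:PBW} has the following consequence.
\begin{equation}\label{eq:cramer}
\parbox{0.85\textwidth}{In a basis vector of $M_\alpha$ or $F$ of total spin $s'$, the coefficient of a basis vector of $M$ of total spin $s$ is a rational function of degree at most $s'-s$. For $M_\alpha$ this remains true after restriction to a hyperplane $\alpha(a)=\mathrm{const}$.}
\end{equation}

\subsection{The Gaiotto Vector}

\begin{lemma}\label{lem:whit}
\begin{enumerate}
\item There is a unique linear map $\lambda:M\to\K[a]$ with $\lambda(\vac)=1$ such that $\lambda\circ W_{-1}=\lambda$, such that $\lambda\circ\Phi_{-1/2}=\kappa\lambda$ in the NS sector, and such that $\lambda\circ X=0$ for all other negative modes $X$ of the generators.
\item Specialize $a$ to a point over any extension of $\K$. If $v\in M$ is non-zero, then the ordered monomials in negative modes, applied to $v$, are linearly independent.
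\end{enumerate}
The same holds for $M^*$, with a functional $\lambda^*$.
\end{lemma}

\begin{proof}
Define the \emph{reduced spin} like the total spin, but counting each mode of $\Phi$ as $n$. A mode of an odd field of spin $s$ is a sum of products of reduced spin at most $s-\frac12$. So supercommutators lower the reduced spin, with the single exception $\{\Phi_r,\Phi_s\}=\hbar W_{r+s}+(\text{lower terms})$. Filter $M$ by reduced spin. Then $\operatorname{gr}M$ is free of rank one over the algebra $\mathcal A$ generated by the negative modes, in which the $W^j_{-k}$ are central and $\{\Phi_{-r},\Phi_{-s}\}=\hbar W_{-r-s}$.

A negative mode of level $d$ has reduced spin at most $nd$, with equality only for $W_{-1}$ and $\Phi_{-1/2}$. The values prescribed in (1) define a character of $\mathcal A$, since $2\kappa^2=\hbar$. For $v\in M_d$, let $\lambda(v)$ be the value of this character on the class of $v$ in $\operatorname{gr}_{nd}M$. This satisfies (1), and uniqueness is clear.

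For (2) it suffices to see that $\mathcal A$ has no zero divisors. Filter it by giving $\Phi_{-r}$ degree $r^2$, $W_{-k}$ degree $k^2/2$, and the other generators degree $0$. In the associated graded ring, distinct $\Phi_{-r}$ anticommute, and the relations $2\Phi_{-r}^2=\hbar W_{-2r}$ eliminate the generators $W_{-2r}$. The result is a skew polynomial ring, which is a domain.
\end{proof}

Thus at level $d$ the functional $\lambda$ is supported on the single basis vector $W_{-1}^{\lfloor d/2\rfloor}\Phi_{-1/2}^{\delta}\vac$, where $\delta\in\{0,1\}$ is the parity of $d$. This vector has total spin $nd+\delta/2$.

\begin{definition}
The \emph{Gaiotto vector} is $w=\sum_dw_d$, where $w_d\in F_d\otimes\K(a)$ is defined by $\langle x|w_d\rangle=\lambda^*(x)$ for all $x\in M_d^*$. The \emph{norm} of $w_d$ is $N_d=\lambda(w_d)$.
\end{definition}

Equivalently, $w_0=\vac$, $W_1w=w$, $\Phi_{1/2}w=\kappa w$ in the NS sector, and all other positive modes of the generators annihilate $w$. If $\Gamma_d$ is the Gram matrix pairing $M_d^*$ with $M_d$, then $N_d=\lambda\,\Gamma_d^{-1}\lambda^*$. In the Ramond sector only even $d$ occur.

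\subsection{The Airy Structure}

Put $Q=\hbar Q_0$ and work over the field $\C(Q_0,a)$. For $k,r>0$ represent the modes by
\[
J^i_k=\hbar\frac{\partial}{\partial x^i_k},\quad J^i_{-k}=kx^i_k,\quad \psi_r=\hbar\frac{\partial}{\partial\theta_r},\quad \psi_{-r}=\theta_r,\qquad \psi_0=\frac1{\sqrt2}\Big(\theta_0+\hbar\frac{\partial}{\partial\theta_0}\Big).
\]
In the Ramond sector, the module map sending $1\mapsto\vac$ identifies the even polynomials with $F$. We grade operators as in \cite{SQAS}: the variables and the operators $\hbar\partial$ have degree one, and $\hbar$ has degree two. A family of operators is a super quantum Airy structure if their terms of degree at most one are the $\hbar\partial$, for all variables except possibly one odd variable, and if their supercommutators lie in $\hbar$ times the left ideal that they generate. Such a family has a unique even solution $e^{\mathcal F/\hbar}$, where $\mathcal F$ has degree at least three and vanishes at the origin \cite[Definition 2.3, Theorem 2.10]{SQAS}.

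\begin{proposition}\label{prop:airy}
For any constant $\Lambda$, the operators
\begin{equation}\label{eq:airy}
W^j_k-\hbar\Lambda\,\delta_{j,n}\delta_{k,1}\quad(k\geq1),\qquad\qquad \Phi_r\quad(r\geq1)
\end{equation}
form, after an invertible linear recombination, a super quantum Airy structure. Its extra fermionic variable is $\theta_{1/2}$ in the NS sector and $\theta_0$ in the Ramond sector. Its partition function is $\sum_{d\ \mathrm{even}}(\hbar\Lambda)^{d/2}w_d$.
\end{proposition}

\begin{proof}
The field $\Phi_{(2k)}\Phi$ is homogeneous of degree $2n+2$ when $J,\psi,Q$ have degree one and $\hbar$ has degree two. Its monomials contain at most $2n-2k$ fields. Hence, after setting $Q=\hbar Q_0$, the field $W^j$ is regular at $\hbar=0$, where it reduces to its symbol plus terms bilinear in $\psi$. The terms of degree at most one in \eqref{eq:airy} are therefore $\sum_i\partial_{a_i}e_j(a_1^2,\dots,a_n^2)J^i_k$ and $a_1\cdots a_n\psi_r$. These can be recombined into the required derivatives.

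Ordered monomials in the generators of $\cW$ and their derivatives remain independent modulo $\hbar$. So a supercommutator of two operators \eqref{eq:airy} is $\hbar$ times a sum of products of modes of generators, with coefficients regular at $\hbar=0$. Order each product with the positive modes on the right, and with $W_1$ and $\Phi_{1/2}$ first among these. Suppose that the supercommutator is non-zero and lowers the level by $d$. Then its reduced spin is less than $nd$, so the positive modes of a product cannot consist of $W_1$ and $\Phi_{1/2}$ alone. Each product thus ends in one of the operators \eqref{eq:airy}, as required.

The stated series is an even solution with constant term one. Pairing with the basis of $M^*$, ordered in the same way, shows that there is only one such solution.
\end{proof}

The odd components in the NS sector are recovered as $w_{d-1}=\kappa^{-1}\Phi_{1/2}w_d$. For $n=1$ and $Q=0$ these structures belong to the families of \cite[Propositions 4.9(3) and 4.13(2)]{SQAS} with $N=1$. The argument above follows the method of \cite{BBCC,Osu}.

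\section{Poles of the Norm}\label{sec:poles}

In this section we formulate the recursion, and show that the norms satisfy it up to one constant for each pole.

\subsection{Resonances}

\begin{definition}
A \emph{resonance} is a triple $(\alpha,m,l)$ with $\alpha\in\Delta$ and integers $m,l\geq1$, such that $m-l\equiv\nu\pmod2$ if $\alpha$ is long. Its \emph{level} is $k=ml$ if $\alpha$ is long and $k=2ml$ if $\alpha$ is short. We attach to it
\[
\ell=\alpha(a)+m\e_1+l\e_2,\qquad H=\{\ell=0\},\qquad a'=a+l\e_2\,\alpha^\vee ,
\]
and the polynomial on $H$
\begin{equation}\label{eq:Pi}
\Pi(a)=\prod\big(\beta(a)+i\e_1+j\e_2\big).
\end{equation}
The product is over all resonances $(\beta,i,j)\neq(\alpha,m,l)$ such that $p=\beta(\alpha^\vee)>0$, $i\leq pm$ and $j\leq pl$.
\end{definition}

For $a\in H$ we have $\alpha(a')=-m\e_1+l\e_2$. So for generic $a\in H$, the point $a'$ lies on no resonance hyperplane. Put $q_1=e^{\e_1}$ and $q_2=e^{\e_2}$.

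\begin{lemma}\label{lem:char}
Exactly $2(n-1)k$ factors of $\Pi$ are non-constant on $H$. As formal sums of exponentials of affine functions on $H$,
\begin{equation}\label{eq:char}
\sum_{\text{resonances }(\beta,i,j)}\big(e^{\beta(a)}-e^{\beta(a')}\big)\,q_1^iq_2^j=1+\sum_{\text{factors $f$ of }\Pi}e^{f}.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha$ is long, there are $2(n-1)$ roots with $p=1$, each giving $ml$ factors. If $\alpha$ is short, there are $4(n-2)$ roots with $p=1$, and two long roots with $p=2$ which give $2ml$ factors each. The remaining factors have $\beta=\alpha$ and are constant.

Roots with $p=0$ do not contribute to \eqref{eq:char}. Pair a root $\beta$ having $p>0$ with $\beta-p\alpha$. On $H$, the pair contributes $e^{\beta(a)}(1-q_1^{pm})(1-q_2^{pl})\sum q_1^iq_2^j$, summed over the resonances $(\beta,i,j)$. If $\beta$ is long then $p$ is even, so the shifts by $pm$ and $pl$ respect the parity condition. What remains is the sum over $i\leq pm$ and $j\leq pl$. The term $1$ comes from $(\alpha,m,l)$.
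\end{proof}

\begin{definition}\label{def:rec}
A sequence of rational functions $X_0=1,X_1,X_2,\dots$ \emph{satisfies the recursion} if each $X_d$ with $d\geq1$ has negative degree, has at most simple poles, located on the resonance hyperplanes of level $k\leq d$, and has residues
\[
(\ell X_d)\big|_H=X_{d-k}(a')/\Pi(a).
\]
\end{definition}

There is at most one such sequence, since a polynomial of negative degree is zero. Explicitly, fix a vector $\xi$ on which no root vanishes. Partial fractions along the line $a+t\xi$ give
\begin{equation}\label{eq:explicit}
X_d(a)=\sum_{\substack{(\alpha,m,l)\\ k\leq d}}\frac{X_{d-k}(b+l\e_2\alpha^\vee)}{\ell(a)\,\Pi(b)},\qquad b=a-\frac{\ell(a)}{\alpha(\xi)}\,\xi .
\end{equation}

\subsection{The Determinant}

Let $\alpha$ be simple. The module $M_\alpha$ is the tensor product of a Verma module $V_\alpha$ of the Virasoro or super Virasoro algebra with a Fock module for the remaining generators. The highest weight of $V_\alpha$ is
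\[
h=\frac{Q^2-\alpha(a)^2}{4\e_1\e_2}\quad(\alpha\text{ short}),\qquad h=\frac{Q^2-\alpha(a)^2}{8\e_1\e_2}+\frac\nu{16}\quad(\alpha\text{ long}).
\]
For long $\alpha$ in the Ramond sector, $G_0\vac=\kappa a_n\vac$. Let $\Gamma^\alpha_d$ be the Gram matrix pairing $M_\alpha^*$ with $M_\alpha$ at level $d$. The Kac determinant formulas for the Virasoro, Neveu--Schwarz and Ramond algebras \cite{KW} say that, up to a factor in $\K^\times$,
\begin{equation}\label{eq:kac1}
\det\Gamma^\alpha_d=\prod_{(\beta,i,j),\ \beta=\pm\alpha}\big(\beta(a)+i\e_1+j\e_2\big)^{P(d-k(\beta,i,j))},
\end{equation}
where $k(\beta,i,j)$ is the level of the resonance. The usual power of $h-c/24$ in the Ramond formula comes from basis vectors containing $G_0$. It is absent here because $G_0$ acts on $\vac$ by a scalar.

Let $\Psi_d$ and $\Psi_d^*$ be the determinants of $M\subset M_\alpha$ and $M^*\subset M_\alpha^*$ at level $d$.

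\begin{lemma}\label{lem:det}
The functions $N_d$ and $\det\Gamma_d$ are Weyl invariant, and $N_d$ has negative degree for $d\geq1$. Up to a factor in $\K^\times$,
\begin{equation}\label{eq:Psi}
\Psi_d\Psi_d^*=\prod_{(\beta,i,j),\ \beta\neq\pm\alpha}\big(\beta(a)+i\e_1+j\e_2\big)^{P(d-k(\beta,i,j))}.
\end{equation}
In particular $N_d$ has poles only on resonance hyperplanes of level at most $d$.
\end{lemma}

\begin{proof}
The matrices by which $\pi_\alpha$ acts on the basis of $M_\alpha$ are unchanged by the reflection in $\alpha$. The only exception is for long $\alpha$ in the Ramond sector, where the reflection amounts to $G\mapsto-G$, and hence to $\Phi\mapsto-\Phi$. Since $\Gamma_d$ can be computed in $M_\alpha$, both $N_d$ and $\det\Gamma_d$ are invariant under all simple reflections.

We have $\det\Gamma_d=\Psi_d\Psi_d^*\det\Gamma^\alpha_d$. By \eqref{eq:kac1} and Weyl invariance, $\det\Gamma_d$ is divisible by the product \eqref{eq:kac1} extended over all $\beta\in\Delta$. By Lemma \ref{lem:PBW}(3), the leading form of $\det\Gamma_d$ is a product of roots, in which each simple root $\alpha$ occurs with exponent $\deg\det\Gamma_d^\alpha$. By Weyl invariance again, the two polynomials have the same degree. This proves \eqref{eq:Psi}.

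Finally, a basis vector of $F_d$ has total spin at most $d/2$. By \eqref{eq:cramer}, the values of $\lambda$ and $\lambda^*$ on the Fock bases have degree at most $d/2-nd<0$. The pairing of these bases does not depend on $a$, so $\deg N_d<0$.
\end{proof}

\subsection{Residues}

\begin{proposition}\label{prop:res}
For each resonance there is a constant $C\in\K$ such that, for all $d$, the pole of $N_d$ along $H$ is at most simple and
\begin{equation}\label{eq:res}
(\ell N_d)\big|_H=(-1)^{nk}\,C\;N_{d-k}(a')/\Pi(a).
\end{equation}
It depends only on $n$, on $(m,l)$, and on the length of $\alpha$. For long $\alpha$ it does not depend on $n$.
\end{proposition}

\begin{proof}
By Weyl invariance we may assume that $\alpha$ is simple. We write $M(a)$ and $M(a')$ for the modules obtained from $M$ by base change along the maps $a$ and $a'$ on $H$, and similarly for $M_\alpha$.

\emph{Step 1: factorization.} By \eqref{eq:kac1}, on $H$ the module $V_\alpha$ has a singular vector at level $k$, unique up to a scalar. It generates a Verma module, because the enveloping algebra of the negative modes is a domain; in the super case this is Lemma \ref{lem:whit}(2) for $n=1$. Its highest weight is $h+k/2$, which is the value of $h$ at $a'$. For long $\alpha$ in the Ramond sector, $G_0$ acts on the singular vector by $\pm\kappa a_n'$. We absorb the sign into $a'_n$, which affects neither $N_d(a')$ nor \eqref{eq:Psi}. We obtain injective maps of $\pi_\alpha$-modules
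\[
\chi:M_\alpha(a')\to M_\alpha(a),\qquad \chi^*:M^*_\alpha(a')\to M^*_\alpha(a),
\]
whose matrices are constant on $H$.

At level $d$ their images lie in the kernels of $\Gamma^\alpha_d$ and have rank $P(d-k)$. This is the order of vanishing of $\det\Gamma_d^\alpha$ along $H$. Hence the images are the full kernels, and the derivative of $\Gamma^\alpha_d$ with respect to $\ell$ is a perfect pairing between them. This pairing, the Jantzen form, is invariant. It therefore equals $b\,\Gamma^\alpha_{d-k}(a')$ for a constant $b\in\K^\times$ which depends only on $V_\alpha$. It follows that $(\Gamma_d^\alpha)^{-1}$ has a simple pole along $H$, with residue $b^{-1}\chi\,\Gamma^\alpha_{d-k}(a')^{-1}\chi^*$.

By \eqref{eq:Psi}, the modules $M$ and $M_\alpha$ agree near a generic point $a$ of $H$, and also near $a'$. So $\lambda$ and $\lambda^*$ are regular there as functionals on $M_\alpha$ and $M_\alpha^*$. By the uniqueness in Lemma \ref{lem:whit}, $\lambda\circ\chi$ is $c=\lambda(\chi\vac)$ times the functional $\lambda$ of $M(a')$. The same holds for $\lambda^*$, with a factor $c^*$. Hence
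\[
(\ell N_d)\big|_H=R(a)\,N_{d-k}(a'),\qquad R=c\,c^*/b .
\]

\emph{Step 2: the degree of $R$.} Let $\delta$ be the parity of $k$. The monomials of $V_\alpha$ at level $k$ have total spin at most $k+\delta/2$, while $\lambda$ is supported on a monomial of total spin $nk+\delta/2$. By \eqref{eq:cramer}, $c$ and $c^*$ have degree at most $-(n-1)k$ on $H$. By Lemma \ref{lem:char}, $R\,\Pi$ has degree at most zero.

\emph{Step 3: the poles of $R$.} Let $Y\subset H$ be a prime divisor, with local ring $\mathcal O$ and uniformizer $\varpi$. Over $\mathcal O$, the module $M(a)$ is a sublattice of $M_\alpha(a)$. Let $e$ be the least integer with $\varpi^e\chi\vac\in M(a)$. Since $\lambda$ takes values in $\mathcal O$ on $M(a)$, we have $\ord_Yc\geq-e$.

The map $\varpi^e\chi$ sends $M(a')$ into $M(a)$, because $M(a')$ is generated by $\vac$. Modulo $\varpi$ it does not kill $\vac$, so it is injective modulo $\varpi$ by Lemma \ref{lem:whit}(2). Thus $\varpi^e\chi M(a')$ is a direct summand of $M(a)$. Also $\chi M_\alpha(a')$ is a direct summand of $M_\alpha(a)$, of the same rank at each level. The inclusion $M(a)\subset M_\alpha(a)$ is block triangular with respect to these summands. One diagonal block is $\varpi^e$ times the inclusion $M(a')\subset M_\alpha(a')$, and the other has entries in $\mathcal O$. Therefore
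\[
\ord_Y\Psi_d(a)\ \geq\ e\,P(d-k)+\ord_Y\Psi_{d-k}(a')\qquad\text{for all }d,
\]
with the right side read as zero for $d<k$. There is a similar inequality for $\Psi^*$, with an integer $e^*$.

Let $\mathcal R$ and $\mathcal R'$ be the finite sets of resonances $\rho=(\beta,i,j)$, $\beta\neq\pm\alpha$, whose linear forms vanish on $Y$ when evaluated at $a$ and at $a'$ respectively. Add the two inequalities, insert \eqref{eq:Psi}, multiply by $t^d$ and sum over $d$. For $0<t<1$ the series $\sum_dP(d)t^d$ converges to a positive number. Dividing by it gives
\[
\sum_{\rho\in\mathcal R}t^{k(\rho)}\ \geq\ (e+e^*)\,t^k+\sum_{\rho\in\mathcal R'}t^{k+k(\rho)} .
\]
Letting $t\to1$ we get $e+e^*\leq|\mathcal R|-|\mathcal R'|$. By \eqref{eq:char}, the right side is $\ord_Y\Pi$. So $R\,\Pi$ has no poles on $H$, and by Step 2 it is a constant. This proves \eqref{eq:res}.

\emph{Step 4: dependence on $n$.} Let $\alpha=2a_n$. Then $a_n$ is constant on $H$. Put $A=a_1\cdots a_{n-1}$. At $a_n=0$, the classical substitution sends $W_{-1}$ to $2A^2T_{-1}$ and $\Phi_{-1/2}$ to $AG_{-1/2}$. The only monomial of $V_\alpha$ at level $k$ with total spin $k+\delta/2$ is $T_{-1}^{\lfloor k/2\rfloor}G_{-1/2}^\delta$. Hence, up to terms of lower degree, $c$ and $c^*$ are $A^{-k}$ times their values for $n=1$. On the other hand, the leading form of $\Pi$ is $(-1)^{(n-1)k}A^{2k}$ times its value for $n=1$. So $C=(-1)^{nk}R\,\Pi$ does not depend on $n$.
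\end{proof}

\begin{example}\label{ex:one}
Let $n=1$. In the NS sector $\Gamma_1=\hbar(a^2-Q^2/4)$, so $N_1=2/(4a^2-Q^2)$. The resonance $(2a,1,1)$ has $\Pi=Q$, and the residue of $N_1$ is $-1/Q$. Thus $C=1$.

In the Ramond sector we have
\[
W_{-1}\vac=\big((2a+Q)J_{-1}+\kappa\psi_{-1}\big)\vac,\qquad \Phi_{-1}\vac=\big(\kappa J_{-1}+(a+Q)\psi_{-1}\big)\vac .
\]
The covectors $\langle0|W_1$ and $\langle0|\Phi_1$ have the same coefficients with $Q$ replaced by $-Q$. This gives
\[
N_2=\frac{4a^2-4Q^2+2\hbar}{\hbar\,\big((2\e_1+\e_2)^2-4a^2\big)\big((\e_1+2\e_2)^2-4a^2\big)} .
\]
The resonance $(2a,2,1)$ has $\Pi=2\e_1(\e_2-\e_1)Q$, and the residue of $N_2$ is $1/\Pi$. Thus $C=1$, and by symmetry the same holds for $(2a,1,2)$.
\end{example}

\section{Twisted Instantons}\label{sec:geom}

In this section we show that the equivariant volumes of the spaces \eqref{eq:M} satisfy the recursion. The section uses only Lemma \ref{lem:char} from what precedes.

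\subsection{The Moduli Spaces}

Let $V=\C^d$ carry a non-degenerate bilinear form of symmetry $(-1)^\nu$, with isometry group $K_d$. Let $E=\C^{2n}$ carry a non-degenerate form of the opposite symmetry. For $I:E\to V$, define $I^\dagger$ by $\langle Ie,v\rangle=\langle e,I^\dagger v\rangle$. The space $X_d=\fk_d\oplus\fk_d\oplus\operatorname{Hom}(E,V)$ is a symplectic representation of $K_d$, with moment map $\mu=[B_1,B_2]+II^\dagger$. The affine scheme $\fM_d$ is $\mu^{-1}(0)/\!/K_d$. The quadruple $(B_1,B_2,I,I^\dagger)$ solves the usual ADHM equation, and $\fM_d$ is of the type studied in connection with involutions of quiver varieties \cite{Li}.

Let $\T_0$ be a maximal torus of the isometry group of $E$, with weights $u\in\{\pm a_1,\dots,\pm a_n\}$. We describe $I$ by the images $v_u\in V$ of a weight basis of $E$. A finite cover $\T$ of $\T_0\times(\C^\times)^2$ acts on $X_d$, scaling $B_i$ with weight $\e_i$ and $v_u$ with weight $u+Q/2$. It scales the symplectic form and $\mu$ with weight $Q$.

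Call a solution of $\mu=0$ \emph{regular} if the vectors $v_u$ generate $V$ under $B_1,B_2$. Its stabilizer is then trivial.

\begin{lemma}\label{lem:orbits}
A solution with closed $K_d$-orbit is the orthogonal sum of a regular solution on a subspace $V_1$, and of a pair of commuting semisimple operators, with $I=0$, on $V'=V_1^\perp$. The regular locus of $\fM_d$ is smooth of dimension $2nd$, and its complement has smaller dimension.
\end{lemma}

\begin{proof}
Let $V_1$ be the subspace generated by the $v_u$, and let $U=V_1\cap V_1^\perp$. The isotropic flag $U\subset U^\perp$ is preserved by $B_1,B_2$, and $U^\perp$ contains the image of $I$. The corresponding cocharacter of $K_d$ has a limit in which $V_1$ is replaced by $V_1/U$. So $U=0$ if the orbit is closed. On $V'$ we have $I^\dagger=0$, so the $B_i$ commute there, and closedness forces them to be semisimple.

The dimension of $V_1/U$ is the rank of the Gram matrix of the generating vectors, whose entries are invariant functions. So regular orbits are closed and form an open subset of $\fM_d$. There $\mu$ is a submersion, and the quotient is smooth of dimension $\dim X_d-2\dim K_d=2nd$. A commuting semisimple pair on $V'$ is determined by its joint spectrum, which is symmetric under $-1$ and so depends on at most $\dim V'$ parameters. The locus with $\dim V_1=k$ thus has dimension at most $2nk+d-k$.
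\end{proof}

The torus $\T$ contracts $\fM_d$ to the origin. Following \cite{Nek,NY}, we define the equivariant volume through the character of the coordinate ring:
\[
Z_d=\int_{\fM_d}1=\lim_{t\to0}\ t^{2nd}\operatorname{ch}\C[\fM_d](ta,t\e_1,t\e_2).
\]
It equals the equivariant multiplicity at the origin of the $2nd$-dimensional cycle $[\fM_d]$ \cite{Ros}, \cite[\S4]{Bri}. In the Ramond sector we put $Z_d=0$ for odd $d$.

\begin{example}
In the NS sector $\fM_1=\C^{2n}/\pm1$, so $Z_1=\frac12\prod_i(Q^2/4-a_i^2)^{-1}$. On the other hand, \eqref{eq:Phi} gives $\Gamma_1=\hbar\prod_i(a_i^2-Q^2/4)$. So $N_1=(-1)^nZ_1$, in agreement with \eqref{eq:intro}.
\end{example}

\subsection{Fixed Points}

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item The $\T_0$-fixed locus of $\fM_d$ has dimension at most $d$.
\item Let $\T'\subset\T$ be a subtorus of codimension one, defined by a linear form which involves $a$. Its fixed locus in $\fM_d$ is the origin, unless this form is proportional to the form $\ell$ of a resonance $(\alpha,m,l)$ of level $k\leq d$. In that case the fixed locus is a line $L\cong\mathbb A^1$ of weight $\ell$. At a point of $L\setminus\{0\}$ we have $\dim V_1=k$, the $B_i$ vanish on $V'$, and as characters of $\T'$
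\begin{equation}\label{eq:V1}
V_1=\frac{(q_1q_2)^{1/2}\,(E-E')}{(1-q_1)(1-q_2)},\qquad E=\sum_ie^{a_i}+e^{-a_i},\quad E'=\sum_ie^{a'_i}+e^{-a'_i}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K_d$ acts freely on regular solutions, the space $V_1$ of a point fixed by a torus is graded by the weights of that torus.

(1) The grading by $\T_0$ splits the regular part into ADHM data with one-dimensional framing, each generated by its framing vector. For such data the map from $V$ to the framing space vanishes \cite[\S2.2]{Nak}. So $I^\dagger=0$ and $V_1=0$. The bound follows as in Lemma \ref{lem:orbits}.

(2) The weights $\e_1,\e_2$ are independent on $\T'$, so the joint spectrum on $V'$ is zero. In $V_1$, the operator $B_i$ has weight $\e_i$, the vector $v_u$ has weight $u+Q/2$, and the form pairs opposite weights. Suppose that a word of bidegree $(i,j)$ in $B_1,B_2$ does not kill $v_u$. The resulting vector pairs non-trivially with a word of some bidegree $(i',j')$ applied to some $v_{u'}$. Then
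\[
u+u'+(i+i'+1)\e_1+(j+j'+1)\e_2
\]
vanishes on $\T'$. So $\alpha=u+u'$ is a root, and this form is $\alpha(a)+m\e_1+l\e_2$ with $m,l\geq1$. The subtorus determines $(\alpha,m,l)$, and $\alpha$ determines the set $\{u,u'\}$, which has one element if $\alpha$ is long and two otherwise. We also see that $i<m$ and $j<l$.

In particular only $v_u$ and $v_{u'}$ can be non-zero. As $u+u'\neq0$, this gives $II^\dagger=0$, so $B_1$ and $B_2$ commute. Hence $V_1$ is a quotient of the sum of copies of $\C[B_1,B_2]/(B_1^m,B_2^l)$ generated by the elements of $\{v_u,v_{u'}\}$. The form pulled back to this sum pairs complementary monomials, with values $\pm\gamma$, where
\[
\gamma=\langle v_{u'},B_1^{m-1}B_2^{l-1}v_u\rangle .
\]
If $V_1\neq0$ then $\gamma\neq0$. The pulled-back form is then non-degenerate, so $V_1$ is the whole sum. If $u=u'$, the symmetry of the form gives $\gamma=(-1)^{m+l+\nu}\gamma$. So $(\alpha,m,l)$ is a resonance, and $\dim V_1=k$.

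Conversely, each $\gamma\neq0$ defines a regular solution, unique up to isometry. The invariant function $\gamma$ has weight $\ell$. Every homogeneous invariant restricts to a multiple of a non-negative power of $\gamma$ on this curve, so $\gamma$ identifies its closure with $\mathbb A^1$. Finally, $V_1$ is the sum over $\{u,u'\}$ of $e^{u}(q_1q_2)^{1/2}(1-q_1^m)(1-q_2^l)/(1-q_1)(1-q_2)$. On $H$ this equals \eqref{eq:V1}.
\end{proof}

\subsection{The Recursion for Volumes}

\begin{lemma}\label{lem:slice}
Let $x\in L\setminus\{0\}$. The completion of $\fM_d$ at $x$ is $\T'$-equivariantly isomorphic to the completion of $\mathcal T\times\fM_{d-k}$ at the origin. Here $\T'$ acts on $\fM_{d-k}$ through $(a',\e_1,\e_2)$, and $\mathcal T$ is a representation whose weights are $0$ and the factors of $\Pi$.
\end{lemma}

\begin{proof}
Lift $x$ to $X_d$ as in Lemma \ref{lem:orbits}. Its stabilizer is the isometry group $K'\cong K_{d-k}$ of $V'$. Twist the action of $\T'$ by the grading of $V_1$, so that it fixes $x$ and commutes with $K'$. Choose a complement $\mathcal N$ of $\fk_d\cdot x$ which is stable under $K'\times\T'$. By Luna's slice theorem \cite{Lun}, near $x$ the scheme $\fM_d$ is the quotient by $K'$ of $(x+\mathcal N)\cap\mu^{-1}(0)$.

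The components of $\mu$ orthogonal to $\fk'$ have independent differentials at $x$ on $x+\mathcal N$. They cut out a smooth germ with tangent space $S=(\fk_d\cdot x)^\perp/\fk_d\cdot x$. This germ is symplectic, and the remaining components of $\mu$ are the moment map of $K'$ on it. By the formal Darboux theorem it is isomorphic to the germ of $S$. Moser's proof of that theorem is equivariant for any reductive group which rescales the form, so the isomorphism can be taken to commute with $K'\times\T'$. Thus $\fM_d$ is formally the Hamiltonian reduction of $S$ by $K'$.

We have $\fk_d=\fk(V_1)+\fk'+V_1V'$ and $S=X_d-(1+q_1q_2)(\fk_d-\fk')$ as characters. Using \eqref{eq:V1} we find
\begin{gather*}
S=\mathcal T+(q_1+q_2)\,\fk'+(q_1q_2)^{1/2}V'E',\\
\mathcal T=(q_1q_2)^{1/2}V_1E-(1-q_1)(1-q_2)\,\fk(V_1).
\end{gather*}
So $S\cong\mathcal T\oplus X_{d-k}$, with $K'$ acting trivially on $\mathcal T$. The isomorphism can be chosen symplectic: two forms with the same equivariance differ by an equivariant self-adjoint automorphism, which has a polynomial square root.

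It remains to compute $\mathcal T$. Write $\fk(V_1)=\frac12\big(V_1^2-(-1)^\nu V_1^{[2]}\big)$, where $[2]$ doubles all weights. Then \eqref{eq:V1} gives
\[
\mathcal T=\frac{q_1q_2\,(E^2-E'^2)}{2(1-q_1)(1-q_2)}+(-1)^\nu\,\frac{q_1q_2\,(E^{[2]}-E'^{[2]})}{2(1+q_1)(1+q_2)} .
\]
Now $E^{[2]}=\sum_{\beta\text{ long}}e^{\beta(a)}$ and $E^2=2n+E^{[2]}+2\sum_{\beta\text{ short}}e^{\beta(a)}$. Expanding in $q_1,q_2$ yields the left side of \eqref{eq:char}.
\end{proof}

\begin{proposition}\label{prop:geom}
The sequence $Z_d$ satisfies the recursion.
\end{proposition}

\begin{proof}
We use the localization theorem for equivariant Chow groups \cite[\S\S2.1, 2.3]{Bri}. For a subtorus $\T'\subset\T$, it gives $[\fM_d]=\sum_jA_j[Y_j]$, where the $Y_j$ are $\T$-stable subvarieties of the $\T'$-fixed locus. The coefficient $A_j$ is a rational function of $(a,\e_1,\e_2)$, homogeneous of degree $\dim Y_j-2nd$. Its denominator is a product of characters which are non-trivial on $\T'$.

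First take $\T'=\T_0$. The multiplicity of $Y_j$ at the origin does not depend on $a$. Each factor of the denominator of $A_j$ involves $a$. By Lemma \ref{lem:fixed}(1), $Z_d$ has degree at most $d-2nd$ in $a$, which is negative for $d\geq1$.

Next take $\T'$ of codimension one, as in Lemma \ref{lem:fixed}(2). If the fixed locus is the origin, then $Z_d$ has no pole along the corresponding hyperplane. Otherwise $[\fM_d]=A[L]+B[0]$ and $Z_d=A/\ell+B$, with $A$ and $B$ regular at the generic point of $H$. Restrict the first identity to $\T'$, and specialize it to the tangent cone at $x\in L\setminus\{0\}$. It says that the cycle of this cone is $A|_H\,[T_xL]$. By Lemma \ref{lem:slice}, the cone is the product of $\mathcal T$ with the tangent cone of $\fM_{d-k}$ at the origin. As $a'$ is not resonant, the $\T'$-fixed locus of this product is the zero weight line $T_xL$ of $\mathcal T$. Its cycle is therefore $Z_{d-k}(a')\,\Pi^{-1}[T_xL]$. Hence $A|_H=Z_{d-k}(a')/\Pi$.
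\end{proof}

\section{The Correspondence}\label{sec:main}

We now compare the two sides.

\begin{theorem}\label{thm:main}
For every $n\geq1$, in both the Neveu--Schwarz and the Ramond sector, and for every $d\geq0$,
\[
N_d=(-1)^{nd}\int_{\fM_d}1 .
\]
The integrals are computed by the recursion \eqref{eq:explicit}.
\end{theorem}

\begin{proof}
Put $\widetilde N_d=(-1)^{nd}N_d$. By Lemma \ref{lem:det} and Proposition \ref{prop:res}, this sequence satisfies the recursion except that each residue is multiplied by a constant $C$. In view of Proposition \ref{prop:geom}, we must show that $C=1$ for all resonances. For long roots $C$ does not depend on $n$, and for $n=1$ all roots are long. So we may assume that $n\geq2$.

We use induction on the level. Suppose that $C=1$ for all resonances of level less than $d$. Then $\widetilde N_{d'}=Z_{d'}$ for $d'<d$. The difference $D=\widetilde N_d-Z_d$ has poles only on the resonance hyperplanes of level exactly $d$. On such a hyperplane $H$,
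\[
(\ell D)\big|_H=(C-1)/\Pi .
\]
Suppose that some factor of $\Pi$ vanishes on a hyperplane $Y\subset H$ which lies in no other polar hyperplane of $D$. Then $(\ell D)|_H$ is regular along $Y$ while $1/\Pi$ is not, so $C=1$. It remains to find such a $Y$.

\emph{Long roots.} Take $\alpha=2a_1$ and $d=ml$. For $ml\leq2$ we have $C=1$ by Example \ref{ex:one}. Otherwise, let $Y\subset H$ be the zero locus of the factor $a_1+a_2+i\e_1+j\e_2$ of $\Pi$. On $Y$ we have
\[
a_1-a_2=-(m-i)\e_1-(l-j)\e_2,\qquad 2a_2=-(2i-m)\e_1-(2j-l)\e_2,
\]
and roots involving $a_3,\dots,a_n$ are not constant. So any other resonance hyperplane containing $Y$ has level
\[
2ij,\qquad 2(m-i)(l-j)\qquad\text{or}\qquad(2i-m)(2j-l).
\]
For $(i,j)=(1,1)$ these numbers are $2$, $2(m-1)(l-1)$ and $(m-2)(l-2)$. As $ml>2$, none of them equals $ml$ unless $\{m,l\}=\{3,4\}$. In that case take $(i,j)=(2,2)$, which gives $8$, $4$ and $0$. So $C=1$ for all long resonances of level $d$, and $D$ has no poles on their hyperplanes.

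\emph{Short roots.} Take $\alpha=a_1-a_2$ and $d=2ml$. Choose $j\in\{1,2\}$ with $m-j\equiv\nu\pmod2$. Then $2a_1+m\e_1+j\e_2$ is a factor of $\Pi$. Let $Y\subset H$ be its zero locus. The only short roots other than $\pm\alpha$ which are constant on $Y$ are $\pm(a_1+a_2)$, and $a_1+a_2=(l-j)\e_2$ there. So no other short resonance hyperplane contains $Y$. Hence $C=1$, and the induction is complete.
\end{proof}

\begin{remark}
For $n=1$ the polynomial $\Pi$ is the product of the non-zero numbers $i\e_1+j\e_2$ with $-m<i\leq m$, $-l<j\leq l$ and $i+j$ even. Products of this form appear in the higher equations of motion of super Liouville theory \cite{BZ}. In our proof they are not an input: beyond the lowest level they are forced by the consistency of the case $n=2$.
\end{remark}

\section{Conclusion and Open Questions}\label{sec:concl}

We have attached to $\osp(1|2n)$ a super quantum Airy structure in each sector, and proved that the norm of its solution is the series of equivariant volumes of the spaces $\fM_d$. The two sectors correspond to the two possible symmetries of the bilinear form on $\C^d$. The parity condition in the super Kac determinant appears geometrically as the symmetry of the socle pairing on $\C[B_1,B_2]/(B_1^m,B_2^l)$.

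The following questions remain open.
\begin{itemize}
\item Theorem \ref{thm:main} concerns the norm, and does not interpret the individual coefficients of the free energy. Does $\cW$ act on the equivariant intersection cohomology of the spaces $\fM_d$, as in \cite{BFN}, with the Gaiotto vector given by the fundamental classes?
\item The definition \eqref{eq:M} also makes sense for $K_d=Sp(d)$ and an orthogonal framing of odd dimension. Which vertex algebra corresponds to this case?
\item Is there a version with matter fields, or one in which the full characters of $\C[\fM_d]$ are norms for a $q$-deformation of $\cW$?
\item The superalgebra $\osp(1|2n)$ has no isotropic roots. Which moduli spaces correspond to $W$-superalgebras that have them, such as the $N=2$ algebra?
\end{itemize}

\end{document}
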